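\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\bigskip\noindent\textbf{#1.} }
\newcommand{\pf}[1]{\medskip\noindent\textsc{Proof of #1.} }
\newcommand{\step}[1]{\medskip\noindent\textit{#1.} }
\newcommand{\jw}{\langle w\rangle}

\begin{document}

\title{Small time Edgeworth-type expansions for Markov chains by halving
the time interval.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We give a short proof of the second order expansion of Konakov and Mammen
for the transition density of a Markov chain with a nonhomogeneous
diffusion limit and a time horizon that may shrink to zero. The chain is
expanded directly around the diffusion, and the remainder is bounded by
induction on the number of steps. No parametrix series for the chain, no
bound on derivatives of its density and no classical Edgeworth expansion
is needed. The original statement has to be corrected. We repair its
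second order term, and we identify a one-step condition that is necessary
and sufficient for its error bound.
\end{abstract}

\noindent\textsl{Short title:} Edgeworth-type expansions by halving

\section{Introduction.}

Two approaches have been used to expand the law of a Markov chain around
that of its diffusion limit. The first is the parametrix method. Both
transition densities are written as infinite series built from processes
with frozen coefficients, and classical expansions (Bhattacharya and Rao
(1976)) are inserted term by term. In this way Konakov and Mammen (2000,
2002, 2005) obtained local limit theorems and expansions for Euler schemes
and for homogeneous chains. Konakov and Mammen (2007), cited below as KM,
extended the second order expansion to nonhomogeneous chains and small
times. We know of no other proof of this extension. A recent comparison of
the two densities, without correction terms, is in Konakov, Kucher and
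Mammen (2026).

The second approach exchanges steps of the chain for steps of the
diffusion one at a time, as in Lindeberg's proof of the central limit
theorem. It was used by Talay and Tubaro (1990) for smooth test functions,
by Bally and Talay (1996) and Guyon (2006) for densities of Euler schemes,
and by Bally and Rey (2016) for total variation bounds with general
innovations. To get beyond smooth test functions one integrates by parts
on the second half of the time interval. This requires smoothing estimates
for the chain, which come from Malliavin calculus or again from the
parametrix.

We follow the second approach, but we avoid these estimates. Let $Q$ and
$P$ be the transition operators of the chain and the diffusion, let
$E=Q-P$, and let the indices $1,2$ refer to the two halves of the time
interval. Then
\[
E=E_1P_2+P_1E_2+E_1E_2 .
\]
In the first two terms the diffusion absorbs all derivatives. The third
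term is quadratic, so it is harmless once the error is known to be small.
We borrow this identity from the analysis of Galerkin methods with
nonsmooth data, see Thom\'ee (2006, Chapter 3). Here it drives an induction
on the number of steps, and a local limit theorem without any rate suffices
to start the induction. The only substantial result quoted in the proof of
the expansion is the Gaussian bound of Friedman (1964) for the diffusion,
which KM use as well.

Theorem 1 of KM is false as printed, for two independent reasons. Its
second order term is wrong for time dependent coefficients. Moreover, its
assumptions admit some innovation densities, barely twice differentiable
in the state, for which the error bound fails. We give an example for each
point. We keep the assumptions, the weight and the error bound of KM, and
we prove the corrected expansion for every model for which it holds.

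Section 2 contains the theorem and the examples. Section 3 sets up the
expansion around the diffusion. The local limit theorem, the one-step
bounds and the induction are in Section 4, and Section 5 completes the
proof.

\section{The main result: a second order expansion and its range of
validity.}

Let $0<T=T(n)\le1$, $h=T/n$ and $t_k=kh$. The chain in $\mathbb R^d$ is
\[
X_{k+1,h}=X_{k,h}+m(t_k,X_{k,h})h+\sqrt h\,\xi_{k+1,h},
\]
where, given the past, $\xi_{k+1,h}$ has density $q(t_k,X_{k,h},\cdot)$.
We write $p_h(t_j,t_k,x,y)$ for its transition density, and $\sigma(t,x)$
and $\chi_\nu(t,x)$ for the covariance matrix and the cumulants of
$q(t,x,\cdot)$. The assumptions of KM are the following. All bounds are
uniform in $t\in[0,1]$ and $x\in\mathbb R^d$.

\begin{description}
\item[(A1)] The density $q(t,x,\cdot)$ has mean zero.
\item[(A2)] The eigenvalues of $\sigma(t,x)$ lie between two positive
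constants.
\item[(A3)] For a positive integer $S'$ and $S=(S'+2)d+4$ there is a
bounded $\psi\ge0$ with $\int|w|^S\psi(w)dw<\infty$ such that $\psi(w)$
dominates $|D_w^\nu q(t,x,w)|$ for $|\nu|\le4$ and $|D_x^\nu q(t,x,w)|$ for
$|\nu|\le2$. For some $j_0$, all $j\ge j_0$ and all $h>0$ with $t+jh\le1$,
the convolution $q^{(j)}(t,x,\cdot)$ of the densities $q(t+ih,x,\cdot)$,
$0\le i<j$, satisfies
$|D_x^\nu q^{(j)}(t,x,w)|\le Cj^{-d/2}\psi(j^{-1/2}w)$ for $|\nu|\le3$.
\item[(B1)] The functions $m$ and $\sigma$, their first two
$t$-derivatives and their $x$-derivatives up to order six are bounded,
continuous, and Lipschitz in $x$. The cumulants of order three and four are
Lipschitz in $t$.
\item[(B2)] $\liminf_{n}T(n)n^{\varkappa}>0$ for some $\varkappa<1/5$.
\end{description}

Let $p(s,t,x,y)$ be the transition density of
$dY_t=m(t,Y_t)dt+\sigma^{1/2}(t,Y_t)dW_t$. Its generator is
$L=L_t=\frac12\sum\sigma_{ij}(t,x)D_iD_j+\sum m_i(t,x)D_i$, with transpose
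$L^\top$. We obtain $L'$ by differentiating the coefficients in $t$. We
obtain $L_\star^2$ by squaring $L$ as if its coefficients were constant, so
that $L_\star^2-L^2$ has order three. Put
\[
\mathcal F_1=\sum_{|\nu|=3}\frac{\chi_\nu(t,x)}{\nu!}D^\nu,\qquad
\mathcal F_2=\sum_{|\nu|=4}\frac{\chi_\nu(t,x)}{\nu!}D^\nu .
\]
On a function $f(s,t,x,y)$ these operators act in $x$, with coefficients
taken at $(s,x)$. With
$f\otimes f'(s,t,x,y)=\int_s^tdu\int f(s,u,x,z)f'(u,t,z,y)dz$ we define
\begin{align*}
\pi_1&=p\otimes\mathcal F_1[p],\\
\pi_2&=p\otimes\mathcal F_2[p]
+p\otimes\mathcal F_1[p\otimes\mathcal F_1[p]]
+\tfrac12\,p\otimes(L_\star^2-L^2)p-\tfrac12\,p\otimes L'p .
\end{align*}
Derivatives of $p\otimes\mathcal F_1[p]$ are weak derivatives. The
integrals converge, see Section 3.1. The error to be bounded is
\[
\mathcal E(n,h)=\sup_{x,y}\,T^{d/2}
\Big(1+\Big|\frac{y-x}{\sqrt T}\Big|^{S'}\Big)
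\big|p_h-p-h^{1/2}\pi_1-h\pi_2\big|(0,T,x,y).
\]
Finally, we measure how well one step of the chain transports Lebesgue
measure:
\[
\rho_k(y)=\int p_h(t_k,t_{k+1},x,y)\,dx-1-h(L_{t_k}^\top1)(y),\qquad
\bar\rho(n,h)=\max_{\lfloor n/2\rfloor\le k<n}\|\rho_k\|_\infty .
\]
The assumptions give $\bar\rho=O(h)$. We consider the condition
\begin{description}
\item[(C)] $\bar\rho(n,h)=O(h^{1+\alpha})$ for some $\alpha>0$.
\end{description}

\head{Theorem 1}\textit{Assume (A1)--(A3) and (B1), and put
$\eta=n^{-3/2}+\bar\rho(n,h)$.}
\begin{enumerate}
\item[(i)] \textit{For each $\beta>0$ there are $C$ and $n_0$ such that for
$n\ge n_0$ and $0<T\le1$}
\[
\mathcal E(n,h)\le C\big(n^\beta\eta+h^{2/3}\eta^{1/3}\big).
\]
\item[(ii)] \textit{If the sequence $T(n)$ satisfies (B2) and (C), then
$\mathcal E(n,h)=O(h^{1+\delta})$ for some $\delta>0$.}
\item[(iii)] \textit{If (C) fails for a sequence satisfying (B2), then for
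some sequence satisfying (B2) there is no $\delta>0$ with
$\mathcal E(n,h)=O(h^{1+\delta})$.}
\end{enumerate}

\head{Remark 1}The conclusion of (ii) is that of KM, with $\pi_2$ corrected
as in Remark 2. By (iii), a model has this conclusion for all horizons
allowed by (B2) if and only if it satisfies (C) for all of them. Condition
(C) holds as soon as, for some $0<\vartheta\le1$,
\begin{equation}
|D_x^\nu q(t,x,w)-D_x^\nu q(t,x',w)|\le C|x-x'|^\vartheta\psi(w),
\qquad|\nu|=2, \tag{1}
\end{equation}
see Lemma 6. In particular it is automatic if $j_0=1$ in (A3), and then (i)
gives $\mathcal E(n,h)\le Cn^{-7/6}$ with no restriction on $T\le 1$. The
proof of (ii) and (iii) only uses $\varkappa<1/2$.

\head{Remark 2}KM define $\mathcal F_2$ with $\chi_\nu(s,y)$. This is a
misprint, since the last step of their proof uses $\chi_\nu(s,x)$. More
seriously, their $\pi_2$ contains $L'-\widetilde L'$ in place of $L'$, where
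$\widetilde L'$ has its coefficients frozen at $y$. To see that this is
wrong, take $d=1$, $m=0$, $T=1$, and let $q(t,x,\cdot)$ be normal with
variance $1+t$. Their $\pi_1$ and $\pi_2$ vanish. But $p$ and $p_h$ are
normal with variances $3/2$ and $3/2-h/2$. Hence
$p_h-p=-\frac h4D_x^2p+O(h^2)$, in agreement with our $\pi_2$.

\head{Remark 3}Condition (C) does not follow from the other assumptions.
Let $d=1$, $m=0$ and $\jw=1+|w|$. Take a real even Schwartz function
$\varphi\ne0$ with Fourier transform supported in $[-\frac12,\frac12]$, and
let $q_0$ be the density proportional to
$\varphi^2*\langle\cdot\rangle^{-S-4}$. Then $q_0\asymp\jw^{-S-4}$, its
derivatives are $O(\jw^{-S-4})$, and $\hat q_0=0$ outside $[-1,1]$. Take a
real even Schwartz function $q_1\ne0$ with $|q_1|\le q_0/2$ such that
$\hat q_1\ge0$ is supported in $\{2\le|\xi|\le3\}$. Let
$\omega:\mathbb R\to[0,1]$ be even, compactly supported, smooth outside $0$,
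and equal to $\int_0^1|x|^{2+\beta}d\beta$ near $0$. Put
\[
q(t,x,w)=q_0(w)+\omega(x)q_1(w).
\]
All moments of $q_1$ vanish. So $\sigma$ and $\chi_\nu$ are constant, and
the two versions of $\pi_2$ coincide. We have $\omega\in C^2$ and
$|D^i\omega(x)|\le C|x|^{2-i}$ for $i\le3$. Therefore, for $j\ge2$, the power
$\omega^j$ has three derivatives bounded by $Cj^3$. Since $q_0*q_1=0$,
\[
q^{(j)}=q_0^{*j}+\omega(x)^jq_1^{*j},\qquad|q_1^{*j}|\le2^{-j}q_0^{*j}.
\]
Thus (A3) holds with $\psi=C\jw^{-S-2}$, by the bound (8) below applied to
$q_0$ with $S+2$ in place of $S$.

For $0<\beta\le1$, scaling gives
$|w|^{2+\beta}=c_\beta\int(\cos w\xi-1+\frac12w^2\xi^2)|\xi|^{-3-\beta}d\xi$
with $c_\beta>0$. So
$I(\beta):=\int|w|^{2+\beta}q_1dw=c_\beta\int\hat q_1|\xi|^{-3-\beta}d\xi>0$,
and
\[
\rho_k(0)=\int\omega(\sqrt hw)q_1(w)dw
=\int_0^1h^{1+\beta/2}I(\beta)d\beta+O(h^2)
\]
is not $O(h^{1+\alpha})$ for any $\alpha>0$. By Theorem 1 (iii), the error
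bound of KM fails for this model.

\section{The halving method.}

From now on $h$ is small and $\jw=1+|w|$. Constants $C$ do not depend on
$h$, $n$, or the time and space variables. All times lie in $[0,1]$.

\subsection{The operators of the diffusion.}

We identify a signed kernel $U$ with the operator
$Uf(x)=\int U(x,dy)f(y)$. For $\tau>0$ let $|U|_\tau$ be the larger of the
norms on $L^1$ and on $L^\infty$ of the positive kernel
$(1+|y-x|/\sqrt\tau)^{S'}|U|(x,dy)$. Transposition preserves this norm. For
a kernel with density $K(x,y)$ put
\[
\|K\|_\tau=|K|_\tau+\tau^{d/2}\operatorname*{ess\,sup}_{x,y}
(1+|y-x|/\sqrt\tau)^{S'}|K(x,y)| .
\]
The weight is submultiplicative and decreases in $\tau$. So for
$\tau'\le\tau$
\begin{equation}
\begin{gathered}
|UU'|_\tau\le|U|_\tau|U'|_\tau,\qquad
\|UKU'\|_\tau\le|U|_\tau\|K\|_\tau|U'|_\tau,\\
|U|_\tau\le|U|_{\tau'},\qquad
\|K\|_\tau\le(\tau/\tau')^{d/2}\|K\|_{\tau'} .
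\end{gathered}\tag{2}
\end{equation}
Using $\|\cdot\|$ only for the factor with the largest $\tau_i$, we get
\begin{equation}
\|K_1\cdots K_r\|_{\tau_1+\dots+\tau_r}
\le r^{d/2}\|K_1\|_{\tau_1}\cdots\|K_r\|_{\tau_r}. \tag{3}
\end{equation}

Let $P_{s,t}$ have the kernel $p(s,t,x,y)$, with $P_{s,s}=I$. Under (A2)
and (B1), Theorem 7 on page 260 of Friedman (1964) gives, for $|\nu|\le6$,
\begin{equation}
(|D_x^\nu p|+|D_y^\nu p|)(s,t,x,y)\le
C(t-s)^{-(d+|\nu|)/2}\exp\Big(-\frac{|y-x|^2}{C(t-s)}\Big). \tag{4}
\end{equation}
We also use Kolmogorov's equations
$P_{s,t}=I+\int_s^tP_{s,u}L_udu=I+\int_s^tL_uP_{u,t}du$.

An operator $X$ is of \textit{type} $(r,r')$ if, as a map from test
functions to distributions,
\[
X=\sum_{|\nu|\le r,\ |\nu'|\le r'}D^\nu U_{\nu\nu'}D^{\nu'}
\qquad\text{with }|U_{\nu\nu'}|_h\le C .
\]
The $U_{\nu\nu'}$ are bounded on $L^2$, so such an identity extends to
Sobolev spaces. By (4), $P_{s,t}$ and its transpose map $L^2$ into $H^6$
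for $s<t$. Hence any such representation may be used between two operators
$P$.

\head{Lemma 1}\textit{Let $X$ be of type $(r,r')$ with $r,r'\le3$. Let
$s\le u\le v\le t$, $v-u\le(t-s)/2$ and $t-s\ge h$. Then, with $0^0=1$,
\[
\|P_{s,u}XP_{v,t}\|_{t-s}\le C(u-s)^{-r/2}(t-v)^{-r'/2}.
\]
If the $U_{\nu\nu'}$ are multiplications, the condition $t-s\ge h$ is not
needed.}

\pf{Lemma 1}By (4), $\|P_{s,u}D^\nu\|_{u-s}\le C(u-s)^{-|\nu|/2}$, and
similarly for $D^{\nu'}P_{v,t}$. One of the two intervals has length at
least $(t-s)/4$. Now apply (2).\hfill$\Box$

\medskip
Write $F_t$ for $\mathcal F_1$ and $G_t$ for
$\mathcal F_2+\frac12(L_\star^2-L^2)-\frac12L'$ at time $t$. In the next
lemma the factors of a product may be taken at different times.

\head{Lemma 2}\textit{For $|\nu|=3,4$ the functions $\chi_\nu(t,\cdot)$ are
bounded in $W^{3,\infty}$. The following types hold, with multiplications
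$U_{\nu\nu'}$:}
\[
\begin{array}{ll}
F:\ (r,3-r)\text{ for }0\le r\le3,\qquad&
G,\ LL:\ (1,3)\text{ and }(3,1),\\[2pt]
LF,\ FL:\ (2,3)\text{ and }(3,2),&LG,\ GL,\ LLL:\ (3,3).
\end{array}
\]

\pf{Lemma 2}By (A3) the moments of $q^{(j_0)}$ up to order four have three
bounded $x$-derivatives. So do its cumulants
$\sum_{i<j_0}\chi_\nu(t+ih,x)$, uniformly in $h$. Let $h\to0$ and use
continuity in $t$ to get the first claim.

By Leibniz' rule, a differential operator of order $k$ with coefficients in
$W^{r,\infty}$, $r\le k$, has type $(r,k-r)$. In particular $L$ and $L'$
have type $(1,1)$. This settles $F$ and $G$. For $r,r'\le3$, multiplication
by $L$ turns type $(r,r')$ into $(r+2,r')$ on the left and into $(r,r'+2)$
on the right. This gives the rest.\hfill$\Box$

\medskip
We apply Lemma 1 with three derivatives on the longer interval. For two
operators $F$ we cut $P_{u,v}$ at its midpoint and use (3). This gives
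\begin{equation}
\begin{aligned}
\|P_{s,u}F_uP_{u,t}\|_{t-s}&\le C(t-s)^{-3/2},\\
\|P_{s,u}G_uP_{u,t}\|_{t-s}&\le C(t-s)^{-3/2}\min(u-s,t-u)^{-1/2},\\
\|P_{0,u}F_uP_{u,v}F_vP_{v,T}\|_T&\le Cv^{-3/2}(T-u)^{-3/2}.
\end{aligned}\tag{5}
\end{equation}
These bounds are integrable. So $\pi_1$ and $\pi_2$ on $[0,T]$ are the
continuous kernels
\[
\pi_1=\int_0^TP_{0,u}F_uP_{u,T}\,du,\qquad
\pi_2=\int_0^TP_{0,u}G_uP_{u,T}\,du
+\iint_{u<v}P_{0,u}F_uP_{u,v}F_vP_{v,T}\,du\,dv .
\]

\subsection{The operators of the Markov chain.}

Let $Q_j$ have the kernel $p_h(t_j,t_{j+1},x,y)$. Put $P_j=P_{t_j,t_{j+1}}$
and $\Delta_j=Q_j-P_j$. Multiply out
\[
Q_{i,k}=Q_i\cdots Q_{k-1}=(P_i+\Delta_i)\cdots(P_{k-1}+\Delta_{k-1}).
\]
Let $E^{(1)}_{i,k}$, $E^{(2)}_{i,k}$ and $Z_{i,k}$ collect the terms with
one, two, and at least three factors $\Delta$. Thus
\[
E^{(1)}=\sum_jP\Delta_jP,\qquad
E^{(2)}=\sum_{j<j'}P\Delta_jP\Delta_{j'}P,
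\]
where $P$ without indices is the diffusion operator over the time gap that
it fills. Put
\[
V_{i,k}=E^{(2)}_{i,k}+Z_{i,k}=Q_{i,k}-P_{t_i,t_k}-E^{(1)}_{i,k},
\qquad V_{i,i}=0.
\]

\head{Lemma 3}\textit{For $i<l<k$,}
\[
Z_{i,k}=\sum_{i\le j<l}V_{i,j}\Delta_jP+\sum_{l\le j<k}P\Delta_jV_{j+1,k}
+E^{(1)}_{i,l}V_{l,k}+V_{i,l}E^{(1)}_{l,k}+V_{i,l}V_{l,k}.
\]

\pf{Lemma 3}The first sum contains the terms of $Z_{i,k}$ whose factors
$\Delta$ all have index below $l$, sorted by the last of them. The second
contains those with all indices at least $l$, sorted by the first. The other
terms have factors $\Delta$ on both sides of $l$.\hfill$\Box$

\medskip
We shall compare $\Delta_j$ with $\Gamma_j=\Gamma_j^1+\Gamma_j^2$, where
\[
\Gamma_j^1=\sqrt h\int_{t_j}^{t_{j+1}}P_{t_j,u}F_uP_{u,t_{j+1}}du,\qquad
\Gamma_j^2=h\int_{t_j}^{t_{j+1}}P_{t_j,u}G_uP_{u,t_{j+1}}du .
\]
Put $R_j=\Delta_j-\Gamma_j$ and, on the interval $[0,t_n]$,
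\[
A_n=P_{0,t_n}+\sum_{j<n}P\Gamma_jP
+\sum_{j<j'<n}P\Gamma_j^1P\Gamma_{j'}^1P .
\]
This equals $p+\sqrt h\pi_1+h\pi_2$, except that the double integral lacks
the pairs $u<v$ within one step. For these $v-u\le h$, and one of $v$ and
$T-u$ is at least $T/2$. By (5) and symmetry,
\begin{equation}
\|p+\sqrt h\pi_1+h\pi_2-A_n\|_T
\le ChT^{-3/2}\int_0^\infty\frac{\min(v,h)}{v^{3/2}}\,dv\le Cn^{-3/2}.
\tag{6}
\end{equation}

\section{Some technical tools.}

\subsection{A local limit theorem without a rate.}

A superscript $+$ on a norm means that $S'$ is replaced by $S'+1$.

\head{Lemma 4}\textit{(a) Let
$Uf(x)=\int_0^1\int c(x,w,\theta)f(\Psi_{w,\theta}(x))\,dw\,d\theta$. Assume
that $|c|\le C\jw^5\psi(w)$, that
$|\Psi_{w,\theta}(x)-x|\le C\sqrt h\jw$, and that the Jacobian matrix of
$\Psi_{w,\theta}$ is within $1/2$ of the identity. Then $|U|_h^+\le C$.}

\noindent\textit{(b) We have $\|Q_j\|_h^+\le C$.}

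\pf{Lemma 4}Composition with $\Psi_{w,\theta}$ has norm at most $2^d$ on
$L^1$ and $L^\infty$. The weight is at most $C\jw^{S'+1}$, and $S'+6\le S$.
This proves (a), and in particular $|Q_j|_h^+\le C$. Let $B$ be the unit
ball around $w$. Sobolev's embedding $W^{2,d}(B)\subset L^\infty(B)$ gives
\[
q(t,x,w)^d\le C\int_B\psi^d\le C\int_B\psi\le C\jw^{-S}.
\]
Since $S/d>S'+1$, this proves (b).\hfill$\Box$

\head{Lemma 5}\textit{The number
$\limsup_{h\to0}\max_i\|Q_{i,i+\ell}-P_{t_i,t_{i+\ell}}\|_{\ell h}$ is finite
for each $\ell$, and it tends to zero as $\ell\to\infty$.}

\pf{Lemma 5}Put $\tau=\ell h$, $Q=Q_{i,i+\ell}$ and
$P=P_{t_i,t_{i+\ell}}$. Lemma 4, (3) and (4) give $\|Q\|^+_\tau\le C_\ell$
and $\|P\|_\tau^+\le C$, which proves finiteness. Write
$K^\sharp(x,w)=\tau^{d/2}K(x,x+\sqrt\tau w)$. Splitting at $|w|=r\ge1$, we
see that
\begin{equation}
\|K\|_\tau\le Cr^{S'+d}\sup|K^\sharp|+r^{-1}\|K\|_\tau^+ . \tag{7}
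\end{equation}
So for kernels bounded in $\|\cdot\|^+_\tau$ it suffices to prove uniform
convergence of $K^\sharp$. Let
$\widetilde Q(x,y)=h^{-d/2}q^{(\ell)}(t_i,x,(y-x)/\sqrt h)$, and let
$\widetilde P(x,\cdot)$ be the normal density with the same mean and
covariance. Clearly $\|\widetilde P\|_\tau^+\le C$.

\step{Comparison of $\widetilde Q$ and $\widetilde P$ as $\ell\to\infty$}
This is the classical Fourier argument. The characteristic functions
$\hat q$ of the densities $q(t,x,\cdot)$ satisfy
$|\hat q(\xi)|\le(1+c_0|\xi|^2)^{-1}$ for some $c_0>0$. Near zero this
follows from (A2) and the bounded third moments. Near infinity it follows
from $|\hat q|\le C|\xi|^{-2}$. In between it holds because the densities,
being uniformly Lipschitz and dominated by $\psi$, form a relatively compact
subset of $L^1$.

The characteristic function of $\widetilde Q^\sharp(x,\cdot)$ is a product
of $\ell$ factors $\hat q(\xi/\sqrt\ell)$. By (A1), each derivative of order
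$1,\dots,S$ of a factor is at most $C\langle\xi\rangle/\ell$. By Leibniz'
rule, for $\ell\ge2(S+d)$ the product and its derivatives up to order $S$
are at most
\[
C\langle\xi\rangle^S(1+c_0|\xi|^2/\ell)^{-\ell/2}
\le C\langle\xi\rangle^{-S-2d}.
\]
Fourier inversion gives, for these $\ell$,
\begin{equation}
\widetilde Q^\sharp(x,w)=\ell^{d/2}q^{(\ell)}(t_i,x,\sqrt\ell w)
\le C\jw^{-S}. \tag{8}
\end{equation}
Since $S>S'+1+d$, we get $\|\widetilde Q\|_\tau^+\le C$. Moreover
$\hat q(\xi/\sqrt\ell)=1-\xi^\top\sigma\xi/(2\ell)+O(|\xi|^3\ell^{-3/2})$.
Together with the integrable bound above, this shows that
$\sup|\widetilde Q^\sharp-\widetilde P^\sharp|\to0$, uniformly in $h$ and
$i$.

\step{Comparison of $Q$ and $\widetilde Q$ as $h\to0$}
The densities $f_j(w)=h^{d/2}Q_{i,i+j}(x,x+\sqrt hw)$, with $f_0$ the Dirac
mass at $0$, satisfy
\[
f_{j+1}(w)=\int f_j(z)\,
q\big(t_{i+j},x+\sqrt hz,\,w-z-\sqrt h\,m(t_{i+j},x+\sqrt hz)\big)\,dz .
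\]
Now $q$ is Lipschitz in its last two arguments and $\int|z|f_j\le Cj$. So
replacing the last factor by $q(t_{i+j},x,w-z)$ costs at most
$C(j+1)\sqrt h$. Hence $\sup|Q^\sharp-\widetilde Q^\sharp|\le C_\ell\sqrt h$.

\step{Comparison of $P$ and $\widetilde P$ as $h\to0$}
Given $Y_{t_i}=x$, the vectors $\tau^{-1/2}(Y_{t_i+\tau}-x)$ and
$\tau^{-1/2}\sum_{j=i}^{i+\ell-1}\sigma^{1/2}(t_j,x)(W_{t_{j+1}}-W_{t_j})$
differ by $O(\sqrt\tau)$ in $L^2$, by It\^o's isometry. Their densities
$P^\sharp$ and $\widetilde P^\sharp$ are uniformly Lipschitz, by (4) and
(A2). Testing against a smooth bump of radius $r$ gives
$\sup|P^\sharp-\widetilde P^\sharp|\le Cr+Cr^{-d-1}\sqrt\tau$ for every
$r>0$.

\medskip
We apply (7) to the three differences. Letting first $h\to0$ and then
$\ell\to\infty$ proves the lemma.\hfill$\Box$

\subsection{Bounds on the error of one step.}

In this subsection, coefficients and differential operators without a time
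argument are taken at $t_j$. Put $\zeta=hm(x)+\sqrt hw$, and let
$\mathbb E$ denote integration against $q(x,w)dw$. Taylor's formula gives,
for $1\le k\le5$,
\begin{equation}
Q_j=\sum_{|\nu|<k}\frac{\mathbb E\zeta^\nu}{\nu!}D^\nu
+h^{k/2}\sum_{|\nu|=k}U_\nu D^\nu . \tag{9}
\end{equation}
Here $U_\nu$ is as in Lemma 4 (a), with $\Psi(x)=x+\theta\zeta$ and
$c=k(1-\theta)^{k-1}(\zeta/\sqrt h)^\nu q(x,w)/\nu!$.

\head{Lemma 6}\textit{The operator $h^{-3/2}\Delta_j$ has type $(0,3)$, and
$h^{-3/2}(\Delta_j-\rho_j)$ has type $(3,0)$. Furthermore
$\|\rho_j\|_\infty\le Ch$, and (1) implies
$\|\rho_j\|_\infty\le Ch^{1+\vartheta/2}$.}

\pf{Lemma 6}We compare both $P_j$ and $Q_j$ with $I+hL$. Over one time step
$m$, $\sigma$ and $\chi_\nu$ change by $O(h)$. The Landau--Kolmogorov
inequality
$\|f\|_{W^{r,\infty}}^2\le C\|f\|_\infty\|f\|_{W^{2r,\infty}}$ therefore
gives, for $t_j\le u\le t_{j+1}$ and $|\nu|=3,4$,
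\begin{equation}
\|m(u)-m\|_{W^{2,\infty}}+\|\sigma(u)-\sigma\|_{W^{2,\infty}}
+\|\chi_\nu(u)-\chi_\nu\|_{W^{1,\infty}}\le C\sqrt h. \tag{10}
\end{equation}
So $h^{-3/2}\int(L_u-L)du$ has the types $(0,2)$ and $(2,0)$. Here and below
time integrals run over $[t_j,t_{j+1}]$. By Kolmogorov's equations,
\[
P_j-I-\int L_u\,du=\iint_{v<u}P_{t_j,v}L_vL_u\,dv\,du
=\iint_{v<u}L_vL_uP_{u,t_{j+1}}\,dv\,du .
\]
In the first double integral we use the type $(1,3)$ of $L_vL_u$ and the
bound $|P_{t_j,v}D^\nu|_h\le C(v-t_j)^{-1/2}$ for $|\nu|\le1$. The second is
treated symmetrically. Thus $h^{-3/2}(P_j-I-hL)$ has the types $(0,3)$ and
$(3,0)$. By (9) with $k=3$, $h^{-3/2}(Q_j-I-hL)$ has type $(0,3)$.

It remains to expand the transpose of $Q_j$. Let $x_w=x_w(y)$ solve
$x_w+hm(x_w)=y-\sqrt hw$, and put $J=\det(I+h\,Dm(x_w))^{-1}$. Then
$Q_j^\top f(y)=\int Jq(x_w,w)f(x_w)dw$, where
\begin{align*}
x_w-y&=-\sqrt hw-hm(y)+O(h^{3/2}\jw),\\
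Jq(x_w,w)&=q(y,w)-\sqrt h\,w\cdot\nabla_xq(y,w)+O(h\jw^2\psi(w)).
\end{align*}
Expand $f(x_w)$ around $y$ to second order. The coefficient of $f(y)$ is
$Q_j^\top1$. By (A1) it is $1+O(h)$, so $\|\rho_j\|_\infty\le Ch$. Up to
$O(h^{3/2})$, the coefficients of $D_if$ and $\frac12D_iD_kf$ are
$h(\sum_kD_k\sigma_{ik}-m_i)$ and $h\sigma_{ik}$. These are also their
coefficients in $hL^\top f$. The Taylor remainder is
$h^{3/2}\sum_{|\nu|=3}U_\nu' D^\nu f$, where Lemma 4 (a) applies to $U_\nu'$
with $\Psi(y)=y+\theta(x_w-y)$. Hence $h^{-3/2}(Q_j-I-hL-\rho_j)^\top$ has
type $(0,3)$, and transposition gives the claim.

Under (1) we expand $q(x_w,w)$ to second order and use
$J=1-h\operatorname{div}m(y)+O(h^{3/2}\jw)$. This gives
$Q_j^\top1=1-h\operatorname{div}m+\frac h2\sum D_iD_k\sigma_{ik}
+O(h^{1+\vartheta/2})$, which is the last claim.\hfill$\Box$

\medskip
Now let $s\le t_j<t_{j+1}\le t$. We write
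$[X]=\|P_{s,t_j}XP_{t_{j+1},t}\|_{t-s}$ and
\begin{gather*}
a=(t_{j+1}-s)/h\ge1,\qquad b=(t-t_j)/h\ge1,\qquad\mu=\min(a,b),\\
g=(a+b)^{-3/2},\qquad
\varepsilon=\min\big(hb^{-3/2},\ g+\|\rho_j\|_\infty\big).
\end{gather*}

\head{Lemma 7}\textit{We have
\[
[\Gamma_j^1]\le Cg,\qquad[\Gamma_j^2]\le Cg\mu^{-1/2},\qquad
[R_j]\le C(g\mu^{-1}+\varepsilon).
\]
In particular $[\Delta_j]\le C(g+\varepsilon)$.}

\pf{Lemma 7}The first two bounds follow by integrating (5). If $a+b\le4$,
then $[\Delta_j]\le Cg$ by Lemma 4 (b) and (4). If $a+b>4$, Lemmas 1 and 6
give
\begin{equation}
[\Delta_j]\le Cg\quad\text{for }b\ge a,\qquad
[\Delta_j-\rho_j]\le Cg\quad\text{for }a\ge b, \tag{11}
\end{equation}
and also $[\rho_j]\le C\|\rho_j\|_\infty$. So always
$[R_j]\le C(g+\|\rho_j\|_\infty)$. It remains to show that
\begin{equation}
[R_j]\le C\big(g\mu^{-1}+hb^{-3/2}\big). \tag{12}
\end{equation}
For $\mu<2$ this follows from the bounds just proved, because $\rho_j=O(h)$
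enters only if $b\le a$.

Let $\mu\ge2$. Call $X$ \textit{negligible} if
$\|P_{s,u}XP_{v,t}\|_{t-s}$ is bounded by the right side of (12) whenever
$t_j\le u\le v\le t_{j+1}$. By Lemma 1 this holds in three cases:
\begin{description}
\item[(N1)] $h^{-5/2}X$ has both types $(2,3)$ and $(3,2)$;
\item[(N2)] $h^{-5/2}X$ has type $(0,3)$;
\item[(N3)] $h^{-3}X$ has type $(3,3)$.
\end{description}
For $u,v\in[t_j,t_{j+1}]$ the operators
\begin{equation}
h\big(L_u-L-(u-t_j)L'\big),\quad h^2(L_vL_u-L^2),\quad
h^{3/2}(F_u-F),\quad h^2(G_u-G) \tag{13}
\end{equation}
are negligible. Indeed, by (B1) and (10) they have order at most four and
coefficients $O(h^{5/2})$. A fourth order coefficient $c$ is even $O(h^3)$,
with gradient $O(h^{5/2})$. Writing $cD_i=D_i\circ c-(D_ic)$ reduces such a
term to (N3) and (N2). We now expand the three parts of
$R_j=Q_j-P_j-\Gamma_j$.

\step{Expansion of $Q_j$}
The first four cumulants of $\zeta$ are $hm$, $h\sigma$ and
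$h^{|\nu|/2}\chi_\nu$, $|\nu|=3,4$. We express the moments in (9), with
$k=5$, by the cumulants. This yields
\begin{equation}
I+hL+h^{3/2}F+h^2\big(\mathcal F_2+\tfrac12L_\star^2\big) \tag{14}
\end{equation}
and two remainders. The first is $h^{5/2}$ times an operator of order four
with coefficients in $W^{2,\infty}$, so (N1) applies. The second is
$h^{5/2}\sum_{|\nu|=5}U_\nu D^\nu$.

Let $\mathcal U_r$ be the class of operators in Lemma 4 (a) with
$\Psi(x)=x+\theta\zeta$ for which $c$ and its $x$-derivatives up to order $r$
are $O(\jw^5\psi(w))$. Then $U_\nu\in\mathcal U_2$. If $(\Theta_{ki})$ is the
inverse Jacobian matrix of $\Psi$, the chain rule gives
\[
c\,(D_if)\circ\Psi=\sum_kD_k\big(c\,\Theta_{ki}\,f\circ\Psi\big)
-\sum_kD_k(c\,\Theta_{ki})\,f\circ\Psi .
\]
Let $D^k$ stand for any derivative of order $k$, with finite sums understood.
We have shown that $\mathcal U_rD\subset D\,\mathcal U_r+\mathcal U_{r-1}$
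for $r=1,2$. Therefore
\[
\mathcal U_2D^5\subset(D^2\mathcal U_2+D\,\mathcal U_1)D^3+\mathcal U_0D^3 .
\]
The first part has type $(2,3)$, and one more use of the rule shows that it
has type $(3,2)$. The last part has type $(0,3)$. So $Q_j$ differs from (14)
by a negligible operator.

\step{Expansion of $P_j$}
Three applications of Kolmogorov's equation give
\[
P_j=I+\int L_u\,du+\iint_{v<u}L_vL_u\,dv\,du
+\iiint_{r<v<u}P_{t_j,r}L_rL_vL_u\,dr\,dv\,du .
\]
By Lemma 2, $h^3L_rL_vL_u$ is negligible. In view of (13), we may replace
$P_j$ in (12) by
\begin{equation}
I+hL+\tfrac12h^2(L'+L^2). \tag{15}
\end{equation}

\step{Expansion of $\Gamma_j$}
With $H_u=\sqrt hF_u+hG_u$ we have
$P_{s,t_j}\Gamma_jP_{t_{j+1},t}=\int P_{s,u}H_uP_{u,t}du$. The integrand
equals
\[
P_{s,t_j}H_uP_{t_{j+1},t}+\int_{t_j}^uP_{s,v}L_vH_uP_{u,t}\,dv
+\int_u^{t_{j+1}}P_{s,t_j}H_uL_vP_{v,t}\,dv .
\]
By Lemma 2, $h^2L_vH_u$ and $h^2H_uL_v$ are negligible. In view of (13), we
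may replace $\Gamma_j$ in (12) by $h^{3/2}F+h^2G$. This is exactly (14) minus
(15), and (12) follows.\hfill$\Box$

\subsection{The induction on the number of steps.}

Consider an interval $[t_i,t_k]$ with $\ell=k-i$ steps. Note that
$h\le1/\ell$. In the terms of $E^{(1)}$ we have $a+b=\ell+1$, so Lemma 7
gives
\begin{equation}
\|E^{(1)}_{i,k}\|_{\ell h}
\le C\sum_{b=1}^\ell\big(\ell^{-3/2}+hb^{-3/2}\big)\le C\ell^{-1/2}.
\tag{16}
\end{equation}
For a product $PX_jPX_{j'}P$ put $a=j-i+1$, $b=j'-j$ and $c=k-j'$. These are
positive integers with sum $\ell+1$. We cut the middle $P$ at its midpoint
and use (3). Up to a constant, Lemma 7 then applies to $X_j$ with parameters
$(a,b)$ and to $X_{j'}$ with parameters $(b,c)$. Products with three factors
$X$ are treated in the same way.

Let $g,\varepsilon$ refer to $X_j$, and let $g'=(b+c)^{-3/2}$ and
$\varepsilon'\le hc^{-3/2}$ refer to $X_{j'}$. Summing over $(a,b,c)$ we have
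\begin{equation}
\begin{gathered}
\sum gg'\le C\ell^{-1},\qquad
\sum gg'\min(a,b,c)^{-1/2}\le C\ell^{-3/2}\log\ell,\\
\sum\varepsilon g'\le Ch,\qquad
\sum(g+\varepsilon)\varepsilon'\le C\ell^{-3/2}.
\end{gathered}\tag{17}
\end{equation}
For the first line we may assume $a\ge c$ by symmetry. Then
$g\le C\ell^{-3/2}$, and the terms with $b+c=r$ contribute at most
$C\ell^{-3/2}r^{-1/2}$ and $C\ell^{-3/2}r^{-1}$, respectively. The third
bound follows from $\varepsilon g'\le h(bc)^{-3/2}$. The last sum is at most
$h\sum_c(\ell+1-c)^{-1/2}c^{-3/2}+Ch^2$. In particular, (17) gives
$\|E^{(2)}_{i,k}\|_{\ell h}\le C\ell^{-1}$.

Put
\[
v_\ell=\max_i\|V_{i,i+\ell}\|_{\ell h},\qquad
v_\ell^*=\max\big(v_{\lfloor\ell/2\rfloor},v_{\lceil\ell/2\rceil}\big).
\]
For $\ell\ge2$ we apply Lemma 3 with $l=i+\lfloor\ell/2\rfloor$. In its two
sums the products $\Delta_jP$ and $P\Delta_j$ cover at least $\ell/2$ steps.
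By Lemma 7 their norms are at most $C\ell^{-3/2}$ and
$C(\ell^{-3/2}+\|\rho_j\|_\infty)$, respectively. With (3) and (16) we obtain
\begin{equation}
\|Z_{i,k}\|_{\ell h}\le
C\Big(\ell^{-3/2}+\max_{l\le j<k}\|\rho_j\|_\infty\Big)
\sum_{j\le\ell/2}v_j+C\big(\ell^{-1/2}+v_\ell^*\big)v_\ell^* . \tag{18}
\end{equation}

\head{Lemma 8}\textit{For each $0<\gamma<1$ there are $C$ and $h_0>0$ such
that $v_\ell\le C\ell^{-\gamma}$ for $h\le h_0$ and $1\le\ell\le1/h$.}

\pf{Lemma 8}Since $V=E^{(2)}+Z$ and $\|\rho_j\|_\infty\le Ch$, (18) gives
\[
v_\ell\le C_0\Big\{\ell^{-1}+(\ell^{-3/2}+h)\sum_{j\le\ell/2}v_j
+(\ell^{-1/2}+v_\ell^*)v_\ell^*\Big\}.
\]
Choose $M$ large, then $\lambda>0$ small, and then an integer $N$ large, so
that
\begin{equation}
C_0\Big\{\frac1{\lambda N}+\frac{N^{-1/2}+M^{-1}}{1-\gamma}
+3\big(N^{-1/2}+\lambda e^M\big)\Big\}\le1 . \tag{19}
\end{equation}
By Lemma 5 and (16), the numbers $\limsup_{h\to0}v_\ell$ are finite and tend
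to zero. After enlarging $N$ we can therefore choose $h_0$ such that, for
$h\le h_0$,
\[
\sum_{j\le N}v_j\le\lambda N,\qquad
v_\ell\le\lambda/2\quad\text{for }N\le\ell\le2N .
\]
Put $\phi_\ell=\lambda(N/\ell)^\gamma e^{M\ell h}$. It suffices to show that
$v_\ell\le\phi_\ell$ for $N\le\ell\le1/h$. This holds for $\ell\le2N$. For
$\ell>2N$, the induction hypothesis and $\lambda N\le\sum_{j\le N}\phi_j$
give
\[
\sum_{j\le\ell/2}v_j\le\sum_{j\le\ell/2}\phi_j
\le\frac{\ell e^{-M\ell h/2}}{1-\gamma}\,\phi_\ell,\qquad
v_\ell^*\le\min\big(3\phi_\ell,\lambda e^M\big).
\]
Also $\ell^{-1}\le\phi_\ell/(\lambda N)$ and $\ell he^{-M\ell h/2}\le1/M$.
Hence $v_\ell/\phi_\ell$ is at most the left side of (19).\hfill$\Box$

\section{Proof of Theorem 1.}

The kernels $p_h$, $p$, $\pi_1$ and $\pi_2$ are continuous in $(x,y)$, so
essential suprema are suprema. By (6), for (i) it suffices to bound
$\|Q_{0,n}-A_n\|_T$. We have $Q_{0,n}-A_n=T_1+T_2+T_3$ with
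\[
T_1=\sum_jPR_jP,\qquad
T_2=\sum_{j<j'}P\big(\Delta_jP\Delta_{j'}-\Gamma_j^1P\Gamma_{j'}^1\big)P,
\qquad T_3=Z_{0,n}.
\]
We shall use twice that
\begin{equation}
\sum_{b\ge1}\min(hb^{-3/2},\eta)\le\int_0^\infty\min(hx^{-3/2},\eta)\,dx
=3h^{2/3}\eta^{1/3}. \tag{20}
\end{equation}

\step{Treatment of the term $T_1$}
Apply Lemma 7 with $a=j+1$ and $b=n-j$. The terms $g\mu^{-1}$ sum to
$O(n^{-3/2}\log n)$. For $j<\lfloor n/2\rfloor$ we have
$\varepsilon\le Chn^{-3/2}$. For the other $j$ we have
$\varepsilon\le\min(hb^{-3/2},\eta)$. By (20),
\begin{equation}
\|T_1\|_T\le C\big(n^{-3/2}\log n+h^{2/3}\eta^{1/3}\big). \tag{21}
\end{equation}

\step{Treatment of the term $T_2$}
By Lemma 7, $[\Delta_j-\Gamma_j^1]\le C(g\mu^{-1/2}+\varepsilon)$. Hence
\[
\|T_2\|_T\le C\sum\Big\{gg'\min(a,b,c)^{-1/2}+(g+\varepsilon)\varepsilon'
+\varepsilon g'\Big\}.
\]
The first two parts are $O(n^{-3/2}\log n)$ by (17). In the third part, if
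$j<\lfloor n/2\rfloor$ then $g'\le Cn^{-3/2}$, and
$\sum_{a,b}\varepsilon\le Cnh\le C$. For the other $j$ we have
$\varepsilon\le C\min(hb^{-3/2},\eta)$ and $\sum_cg'\le C$, so (20) applies.
Thus $T_2$ also satisfies (21).

\step{Treatment of the term $T_3$}
We may assume $\beta\le1/2$. By (18) and Lemma 8 with $\gamma=1-\beta$,
\[
\|T_3\|_T\le C\eta\,n^{1-\gamma}+Cn^{-1/2-\gamma}\le Cn^\beta\eta .
\]
This proves (i).

\step{Proof of (ii)}
By (B2), $n^{-3/2}=O(h^{3/(2+2\varkappa)})$, and this exponent exceeds one.
With (C) we get $\eta=O(h^{1+\alpha})$ for some $\alpha>0$. Since $n\le1/h$,
part (i) with $\beta=2\alpha/3$ gives the claim with $\delta=\alpha/3$.

\step{Proof of (iii)}
We compare two consecutive horizons. Let $k\ge3$ and $B_k=Q_{0,k}-A_k$. By
the definition of $A_k$,
\[
B_{k+1}-B_kQ_k=A_k\Delta_k-P_{0,t_k}\Gamma_k
-\sum_{j<k}P\Gamma_j^1P\Gamma_k^1 .
\]
Insert the three parts of $A_k$. By Lemma 7, $P_{0,t_k}\Gamma_k$ has norm
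$O(k^{-3/2})$. A last factor $\Delta_k$ or $\Gamma_k^1$ that comes $c$ steps
after the preceding factor contributes at most $C(c^{-3/2}+h)$. So the terms
with two factors have total norm $O(k^{-3/2})$. Since
$c^{-3/2}+h\le2c^{-1/2}$, the terms with three factors have total norm
$O(k^{-3/2}\log k)$ by (17). The remaining term is $P_{0,t_k}\Delta_k$, and
by (11) it differs from $P_{0,t_k}\rho_k$ by $O(k^{-3/2})$.

On the left side we use (6) and $|Q_k|_h\le C$. We now evaluate the kernels
at $x=y$. The operator $L$ can be written in divergence form with bounded
coefficients, so the Gaussian lower bound of Aronson (1968) gives
$p(0,t,y,y)\ge C^{-1}t^{-d/2}$. We obtain
\begin{equation}
\|\rho_k\|_\infty\le
C\big(\mathcal E(k,h)+\mathcal E(k+1,h)+k^{-3/2}\log k\big). \tag{22}
\end{equation}

Suppose that $T(n)$ satisfies (B2) but not (C). For
$k\ge\lfloor n/2\rfloor$ the last term in (22) is $O(h^{1+\alpha})$ for some
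$\alpha>0$. Hence there are $n_i\to\infty$, steps $h_i=T(n_i)/n_i$ and
strictly increasing integers $k_i\in[\lfloor n_i/2\rfloor,n_i]$ with
$\mathcal E(k_i,h_i)\ge h_i^{1+1/i}$. Put $T'(k_i)=k_ih_i$, and
$T'(k)=T(k)$ for all other $k$. The sequence $T'$ satisfies (B2), and along
it the error is not $O(h^{1+\delta})$ for any $\delta>0$. This proves
(iii).\hfill$\Box$

\bigskip
\noindent{\large\bf References.}

\begin{enumerate}
\item Aronson, D.G. (1968). Non-negative solutions of linear parabolic
equations. \textit{Ann. Scuola Norm. Sup. Pisa}, \textbf{22}, 607--694.
\item Bally, V., Rey, C. (2016). Approximation of Markov semigroups in total
variation distance. \textit{Electron. J. Probab.}, \textbf{21}, 44 pp.
\item Bally, V., Talay, D. (1996). The law of the Euler scheme for
stochastic differential equations. I: \textit{Probab. Theory Relat. Fields},
\textbf{104}, 43--60. II: \textit{Monte Carlo Methods Appl.}, \textbf{2},
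93--128.
\item Bhattacharya, R., Rao, R. (1976). \textsl{Normal approximation and
asymptotic expansions.} Wiley, New York.
\item Friedman, A. (1964). \textsl{Partial differential equations of
parabolic type.} Prentice-Hall, Englewood Cliffs.
\item Guyon, J. (2006). Euler scheme and tempered distributions.
\textit{Stoch. Proc. Appl.}, \textbf{116}, 877--904.
\item Konakov, V., Kucher, D., Mammen, E. (2026). Strong invariance
principles for diffusions, Markov chains and their perturbations.
arXiv:2606.11142.
\item Konakov, V., Mammen, E. (2000). Local limit theorems for transition
densities of Markov chains converging to diffusions. \textit{Probab. Theory
Relat. Fields}, \textbf{117}, 551--587.
\item Konakov, V., Mammen, E. (2002). Edgeworth type expansions for Euler
schemes for stochastic differential equations. \textit{Monte Carlo Methods
Appl.}, \textbf{8}, 271--286.
\item Konakov, V., Mammen, E. (2005). Edgeworth-type expansions for
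transition densities of Markov chains converging to diffusions.
\textit{Bernoulli}, \textbf{11}, 591--641.
\item Konakov, V., Mammen, E. (2007). Small time Edgeworth-type expansions
for weakly convergent nonhomogeneous Markov chains. arXiv:0705.3139. (All
comments on KM refer to this long version.)
\item Talay, D., Tubaro, L. (1990). Expansion of the global error for
numerical schemes solving stochastic differential equations. \textit{Stoch.
Anal. Appl.}, \textbf{8}, 483--509.
\item Thom\'ee, V. (2006). \textsl{Galerkin finite element methods for
parabolic problems.} Second edition. Springer, Berlin.
\end{enumerate}

\end{document}
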